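\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Linearizing periodic symplectomorphisms]{Linearizing periodic symplectomorphisms of irrational ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindsay and Zhang proved that a homologically trivial symplectic cyclic action of order $k>2$ on an $S^2$-bundle over a surface of genus at least two extends to a circle action which is Hamiltonian for some symplectic form. We give a short proof, in which the generator is identified with a scalar acting on a compactified line bundle, and the circle action, the form and the moment map are given by formulas. One further estimate shows that the original symplectic form can be kept. The same formulas also recover their involutions which extend to no symplectic circle action.
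\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The easiest way to produce a finite symmetry of a symplectic manifold is to restrict a continuous one. K\k{e}dra asked whether periodic Hamiltonian diffeomorphisms always arise like this.

\begin{question}\label{q}
Is every finite order Hamiltonian diffeomorphism of a closed symplectic manifold part of a Hamiltonian circle action?
\end{question}

In dimension four, the question is usually studied for the larger class of homologically trivial symplectomorphisms. Chiang and Kessler answered it positively for $S^2$-bundles over $S^2$ \cite{CKr}, and gave homologically trivial counterexamples on certain blowups \cite{CK}. Irrational ruled surfaces were then treated by Lindsay and Zhang. The purpose of this article is to simplify the proof of their main result.

\begin{theorem}[{\cite[Theorems 1.6 and 5.1]{LZ}}]\label{main}
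Let $(M,\omega)$ be a symplectic $4$-manifold diffeomorphic to an $S^2$-bundle over a closed orientable surface of genus $g\ge2$. Let $f$ be a homologically trivial symplectomorphism of finite order $k>2$. Then there are a symplectic form $\omega'$ on $M$ and a Hamiltonian circle action on $(M,\omega')$ in which $e^{2\pi i/k}$ acts as $f$.
\end{theorem}

The proof in \cite{LZ}, which is the only one we know of, has three stages.
\begin{enumerate}
\item Zhang's structure theorem \cite{Zh}, based on the theory of $J$-nef classes, gives a fibration by $J$-holomorphic curves. The Vietoris--Begle theorem and Nielsen--Thurston theory show that $f$ preserves each fiber.
\item The fixed sets of $f$ and its powers are studied as $J$-holomorphic curves. This gives two fixed sections. A circle action is then defined fiber by fiber and shown to be smooth.
\item An invariant form is obtained by averaging and Thurston's construction. The action is Hamiltonian by McDuff's theorem on symplectic circle actions with fixed points in dimension four.
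\end{enumerate}

We keep two ideas from \cite{LZ}: the use of an invariant ruling, and the observation that for $k>2$ the weights distinguish the two fixed points in a fiber. The machinery of stage (1), which also serves there for non-minimal surfaces, is not needed. Since $\pi_2(M)=\Z$, nothing can bubble, and one connectedness argument gives a smooth ruling. We replace stage (2) by a choice of fiber coordinates in which $f$ is $z\mapsto\zeta z$. Such coordinates are unique up to scale, so they define a line bundle $L$, and
$$M=\mathbb P(L\oplus\C),\qquad f=\text{multiplication by }\zeta .$$
The circle now acts by scalars, and stage (3) reduces to one explicit formula. Besides textbook properties of holomorphic spheres, we quote only the existence of one symplectic sphere of square zero in $M$, a classical fact which does not involve $f$.

The explicit formula also gives more. The next result answers \cite[Question 1.1$'$]{LZ} positively for minimal surfaces and $k>2$. It is not used in the proof of Theorem \ref{main}.

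\begin{theorem}\label{same}
In Theorem \ref{main} one can take $\omega'=\omega$.
\end{theorem}

The condition $k>2$ is necessary, by the other principal result of \cite{LZ}. We deduce this from the same formula in Section \ref{sec:inv}.

\begin{theorem}[{\cite[Theorem 1.2]{LZ}}]\label{inv}
For every $g\ge2$ and $n\geq 0$, there is an irrational ruled symplectic $4$-manifold with base genus $g$ and $b_2=2+n$, carrying a homologically trivial symplectic involution which is not part of a symplectic circle action for any symplectic form.
\end{theorem}

Several ingredients are classical, although we prove them here. The existence of a holomorphic ruling for every tamed almost complex structure on a minimal irrational ruled surface is due to McDuff \cite{Mc90,Mc01}, following Gromov \cite{G}. Mundet i Riera applied it to finite group actions on $T^2\times S^2$ \cite{Mu}. Lemma \ref{surface} is the usual Lefschetz argument, see \cite[Theorem 6.8]{FM}, and the form in Lemma \ref{form} is an instance of minimal coupling \cite{St}. The estimate behind Theorem \ref{same} is related to the logarithmic cutoffs used in tame inflation \cite[Section 3]{Mc01}, \cite{CPP}, but no inflation theorem is used.

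\section{Preliminaries}

\subsection{Periodic maps of surfaces}

\begin{lemma}\label{surface}
Let $B$ be a closed connected oriented surface of genus $g\ge2$. An orientation-preserving diffeomorphism of $B$ which has finite order and acts trivially on $H_1(B,\Z)$ is the identity.
\end{lemma}

\begin{proof}
The map is an isometry of an averaged metric. If it is not the identity, its derivative at each fixed point is a non-trivial rotation, so each fixed point is isolated and has index $+1$. But its Lefschetz number is $2-2g<0$.
\end{proof}

In particular, every smooth circle action on $B$ is trivial, because the elements of finite order are dense in $S^1$.

\subsection{Pseudoholomorphic spheres}\label{facts}

Let $(M,\omega)$ be a closed symplectic $4$-manifold. All almost complex structures $J$ are smooth and tamed by $\omega$. Any two are joined by a smooth path, and any embedded symplectic surface is holomorphic for one of them. Any symplectomorphism of finite order preserves one of them, obtained by polar decomposition from an invariant metric \cite{MS1}. A \emph{$J$-sphere} is a non-constant $J$-holomorphic map $\CP^1\to M$, or its image. We use the following four facts.

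\begin{itemize}
\item[a)] \emph{Existence} \cite{LL,LM}. If $M$ is diffeomorphic to an $S^2$-bundle over a closed orientable surface of positive genus, then it contains an embedded symplectic sphere of self-intersection zero.

\item[b)] \emph{Adjunction and positivity of intersections} \cite[Section 2.6]{MS2}. Suppose that $F\cdot F=0$ and $c_1(F)=2$. A $J$-sphere in class $F$ which is not multiply covered is embedded, and two such spheres are equal or disjoint.

\item[c)] \emph{Gromov compactness} \cite[Theorem 5.3.1]{MS2}. Suppose that $J_n\to J$ smoothly, $x_n\to x$, and $x_n$ lies on a $J_n$-sphere in class $F$. Then $x$ lies on one of finitely many $J$-spheres whose classes add up to $F$.

\item[d)] \emph{Automatic transversality} \cite{HLS}, \cite[Chapter 2]{W}. Let $J_t$ be a smooth path, and $C$ an embedded $J_{t_0}$-sphere with $C\cdot C=0$. For $t$ near $t_0$ there is a smooth family of open embeddings $\Phi_t:D\times\CP^1\to M$, with $D$ an open disc, such that each $\Phi_t(b,\cdot)$ is $J_t$-holomorphic and $\Phi_{t_0}(0,\cdot)$ parametrizes $C$.
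\end{itemize}

We recall why d) needs no genericity. The normal Cauchy--Riemann operator of $C$ has index $2$ and acts on a line bundle of degree zero. A non-zero element of its kernel has only positive zeros, hence none. So the operator is onto, and its kernel maps isomorphically to every normal plane of $C$. The implicit function theorem then gives $\Phi_t$.

\subsection{Symplectic forms on compactified line bundles}\label{model}

Let $L$ be a smooth complex line bundle over a closed oriented surface $B$. The bundle $P=\mathbb P(L\oplus\C)$ is obtained from $L$ by adding a section $S_\infty$ at infinity. Let $S_0$ be the zero section. Scalar multiplication by $\lambda\in\C^*$ defines a smooth action $\rho_\lambda$ on $P$, and we write $X$ for the generator of the circle action $\rho|_{S^1}$. Forms on $B$ are identified with their pullbacks.

Choose a Hermitian metric and a unitary connection on $L$. In a local unitary fiber coordinate $z=x+iy$, put
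$$h=\frac{|z|^2}{1+|z|^2},\qquad \theta=d\arg z+A,\qquad \kappa=d\theta=dA,$$
where the real $1$-form $A$ on the base represents the connection. These are globally defined on $P$, on $P\setminus(S_0\cup S_\infty)$ and on $B$, respectively.

\begin{lemma}\label{form}
For any $2$-form $\beta$ on $B$, the formula
\begin{equation}\label{Omega}
\Omega=\beta+d(h\theta)=\beta+h\kappa+dh\wedge\theta
\end{equation}
defines a smooth closed form on $P$ with $\iota_X\Omega=-dh$. It restricts to $\beta$ on $S_0$, to $\beta+\kappa$ on $S_\infty$, and to a positive form of area $2\pi$ on each fiber. If $\beta$ and $\beta+\kappa$ are positive area forms, then $\Omega$ is symplectic, and so $\rho|_{S^1}$ is Hamiltonian with moment map $h$.
\end{lemma}

\begin{proof}
The form $h\theta=(x\,dy-y\,dx+|z|^2A)/(1+|z|^2)$ is smooth across $S_0$ and vanishes there. In the coordinate $1/z$, the same holds for $(1-h)\theta$ at $S_\infty$, and $\Omega=\beta+\kappa-d((1-h)\theta)$. This proves smoothness and gives the restrictions to the sections. On a fiber, $\Omega$ is the round form $2\,dx\wedge dy/(1+|z|^2)^2$. Since $\theta(X)=1$ and $dh(X)=0$, we have $\iota_X\Omega=-dh$. Finally, $\Omega^2=2(\beta+h\kappa)\wedge\Omega$ vanishes nowhere if $\beta+h\kappa=(1-h)\beta+h(\beta+\kappa)$ is positive.
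\end{proof}

\section{Cyclic symplectic actions on minimal irrational ruled $4$-manifolds}

In this section and the next, $(M,\omega)$ and $f$ are as in Theorem \ref{main}, and $J$ is a tamed almost complex structure preserved by $f$. The letters a)--d) refer to Section \ref{facts}.

\subsection{The ruling}

Let $F$ be the class of a sphere given by a), so that $F\cdot F=0$, $c_1(F)=2$ and $\omega(F)>0$.

\begin{prop}\label{ruling}
The $J$-spheres in class $F$ are the fibers of a smooth bundle $\pi:M\to B$ over a closed oriented surface of genus $g$. This bundle has local trivializations $D\times\CP^1$ which are holomorphic on each fiber, and $\pi$ induces an isomorphism on $H_1$.
\end{prop}

\begin{proof}
Since $M$ is an $S^2$-bundle over an aspherical surface, every spherical class is a multiple of the fiber class $F_0$ of that bundle. As $c_1(F_0)\equiv F_0\cdot F_0=0$ modulo $2$ and $c_1(F)=2$, we have $F=\pm F_0$. Holomorphic spheres have positive area, so they all represent positive multiples of $F$. Hence, for any tamed structure, a sphere in class $F$ is not multiply covered, and the limit in c) consists of a single sphere in class $F$. By b), the spheres in class $F$ are embedded and pairwise disjoint.

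Choose a path $J_t$ such that the sphere from a) is $J_0$-holomorphic and $J_1=J$. The set
$$\{(t,x)\in[0,1]\times M \mid x\text{ lies on a $J_t$-sphere in class }F\}$$
is non-empty, closed by c), and open by d). It is therefore all of $[0,1]\times M$, so the $J$-spheres in class $F$ partition $M$.

Let $\pi:M\to B$ be the quotient map. The embeddings in d) give smooth charts on $B$ and the required trivializations. After shrinking the discs, distinct spheres have disjoint neighborhoods of this kind, so $B$ is Hausdorff. Thus $B$ is a closed connected surface. The structure $J$ orients $TM/\ker d\pi=\pi^*TB$, and this orients $B$ because the fibers are connected. As they are also simply connected, $\pi$ induces an isomorphism on $H_1$, and $B$ has genus $g$.
\end{proof}

\subsection{Linearization of the action}

\begin{prop}\label{linear}
There are a complex line bundle $L\to B$, a primitive $k$-th root of unity $\zeta$, and a diffeomorphism $M\cong\mathbb P(L\oplus\C)$ over $B$, holomorphic on each fiber, which identifies $f$ with $\rho_\zeta$.
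\end{prop}

\begin{proof}
Since $f$ preserves $J$ and $F$, it descends to an orientation-preserving diffeomorphism of $B$. This has finite order and acts trivially on $H_1$, so it is the identity by Lemma \ref{surface}.

On each fiber, $f$ is therefore a M\"obius transformation conjugate to $z\mapsto\zeta z$ for some $\zeta$ with $\zeta^k=1$. The conjugacy class is determined by $\zeta+\zeta^{-1}=\mathrm{tr}^2/\det-2$. This function on $B$ is continuous and takes finitely many values, so it is constant. Thus one $\zeta$ serves for all fibers, and it has order $k$ because $f$ does.

As $k>2$, we have $\zeta\ne\zeta^{-1}$. So the fiber over $b$ has exactly one fixed point $p_0(b)$ with derivative $\zeta$, and exactly one fixed point $p_\infty(b)$ with derivative $\zeta^{-1}$. Both depend smoothly on $b$ by the implicit function theorem, since $\zeta\neq1$. Near any point of $B$, take a trivialization in which both are finite, and replace its fiber coordinate $w$ by
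$$z=\frac{w-p_0(b)}{w-p_\infty(b)} .$$
Then $f(b,z)=(b,\zeta z)$. Two such coordinates differ by M\"obius transformations fixing $0$ and $\infty$, that is, by multiplication by a smooth $\C^*$-valued function of $b$. These functions are the transition functions of $L$.
\end{proof}

\section{Extension to Hamiltonian circle actions}

We identify $M$ with $\mathbb P(L\oplus\C)$ by Proposition \ref{linear}, and use the notation of Section \ref{model}.

\subsection{The circle action}

\begin{proof}[Proof of Theorem \ref{main}]
Choose any Hermitian metric and unitary connection on $L$, and a positive area form $\beta$ so large that $\beta+\kappa$ is positive. By Lemma \ref{form}, the action $\rho|_{S^1}$ is Hamiltonian for $\omega'=\Omega$. Write $\zeta=e^{2\pi im/k}$. In the Hamiltonian action $\lambda\mapsto\rho_{\lambda^m}$, the element $e^{2\pi i/k}$ acts as $\rho_\zeta=f$.
\end{proof}

\begin{remark}
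The action $\rho|_{S^1}$ is effective, and its subgroup $\Z_k$ acts as the group generated by $f$. The exponent $m$ only serves to match the generators, and it cannot be avoided in general. Indeed, an effective circle action containing $f$ preserves $S_0$, so it fixes $S_0$ pointwise and has normal weight $\pm1$. The element acting as $f$ must then be $\zeta^{\pm1}$.
\end{remark}

\subsection{Keeping the symplectic form}

To prove Theorem \ref{same}, we find a circle-invariant form in the class $[\omega]$ which tames $J$. Rescale $\omega$ so that $\omega(F)=2\pi$. The tangent spaces of $S_0$ and $S_\infty$ equal $\ker(df-\mathrm{Id})$, so they are $J$-invariant. Hence $\omega$ restricts on these sections to positive area forms $\beta_0$ and $\beta_\infty$, which we regard as forms on $B$.

Take $\beta=\beta_0$ in \eqref{Omega}. For any connection, $\Omega$ and $\omega$ have the same periods on the basis $F,[S_0]$ of $H_2(M,\R)$, so $[\Omega]=[\omega]$. Integrating over $S_\infty$ shows that $\beta_\infty-\beta_0-\kappa$ is exact on $B$. After adding a primitive of it to the connection, we have $\beta_0+\kappa=\beta_\infty$.

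Now average over real dilations. For $N>0$, set
$$\Omega_N=\frac1N\int_0^N\rho_{e^\tau}^*\Omega\,d\tau,\qquad h_N=\frac1N\int_0^N h\circ\rho_{e^\tau}\,d\tau .$$
The form $\Omega_N$ is closed, circle-invariant, positive on the fibers and cohomologous to $\omega$, and $\iota_X\Omega_N=-dh_N$. Away from $S_0\cup S_\infty$, regard $h$ and $h_N$ as functions of $s=\log|z|$. Dilations translate $s$ and preserve $\theta$, so
\begin{equation}\label{OmegaN}
\begin{gathered}
\Omega_N=(1-h_N)\beta_0+h_N\beta_\infty+h_N'(s)\,ds\wedge\theta,\\
0<h_N'(s)=\frac{h(s+N)-h(s)}{N}<\frac1N .
\end{gathered}
\end{equation}

\begin{lemma}\label{tame}
For large $N$, the form $\Omega_N$ tames $J$.
\end{lemma}

\begin{proof}
Fix a metric on $B$ and write $|v|_B=|d\pi(v)|$ for $v\in TM$. All constants below are independent of $N$. Since $J$ induces a positively oriented complex structure on $\pi^*TB$, compactness gives $|Jv|_B=O(|v|_B)$, and a constant $c>0$ with
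$$\beta_0(v,Jv)\ge c|v|_B^2,\qquad \beta_\infty(v,Jv)\ge c|v|_B^2 .$$

We claim that the $1$-form $\gamma=\theta+ds\circ J$ satisfies $\gamma(v)=O(|v|_B)$, uniformly on $M\setminus(S_0\cup S_\infty)$. It suffices to check this in a unitary trivialization over a closed disc. On $\{|z|\le1\}$, consider the smooth form $\nu=dz\circ J-i\,dz$. It vanishes on vertical vectors, because $z$ is holomorphic on fibers. At points of $S_0$ it also vanishes on $TS_0=\ker dz$, because this plane is $J$-invariant. So $\nu$ is a combination of the differentials of the base coordinates, with smooth coefficients vanishing at $z=0$. Hence $\nu(v)=O(|z|\,|v|_B)$, and the claim follows on $\{|z|\le 1\}$ from
$$\gamma=\mathrm{Re}(\nu/z)+A .$$
On $\{|z|\ge1\}$ the same argument applies in the coordinate $1/z$, with the sign of the first term reversed.

Put $\xi=ds(v)$ and $\eta=ds(Jv)$. Then $\theta(v)=\gamma(v)-\eta$ and $\theta(Jv)=\gamma(Jv)+\xi$. Completing squares gives a constant $C$ such that
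\begin{align*}
(ds\wedge\theta)(v,Jv)&=\xi^2+\eta^2+\xi\,\gamma(Jv)-\eta\,\gamma(v)\\
&\ge-\tfrac14\big(\gamma(v)^2+\gamma(Jv)^2\big)\ge-C|v|_B^2 .
\end{align*}
By \eqref{OmegaN}, we get $\Omega_N(v,Jv)\ge(c-C/N)|v|_B^2$ off the two sections, and hence everywhere by continuity. For $N>C/c$ this is positive unless $v$ is vertical. For vertical $v\ne0$, we have $\Omega_N(v,Jv)>0$ because $\Omega_N$ is positive on the fibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{same}]
Take $N$ as in Lemma \ref{tame}. The forms $\omega_t=(1-t)\omega+t\Omega_N$, $0\le t\le1$, tame $J$, so they are symplectic. They are also $f$-invariant and cohomologous. Write $\Omega_N-\omega=d\alpha$, and average $\alpha$ to make it $f$-invariant. The vector fields $Y_t$ defined by $\iota_{Y_t}\omega_t=-\alpha$ are then $f$-invariant. So their time-one map $\psi$ commutes with $f$, and $\psi^*\Omega_N=\omega$ by Moser's argument. The circle action $\lambda\mapsto\psi^{-1}\rho_{\lambda^m}\psi$ is Hamiltonian on $(M,\omega)$, with moment map $m\,h_N\circ\psi$, and $e^{2\pi i/k}$ acts as $\psi^{-1}f\psi=f$.
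\end{proof}

\section{Non-extendable symplectic involutions}\label{sec:inv}

For $k=2$, the proof of Proposition \ref{linear} fails at just one step: the points $p_0$ and $p_\infty$ may be exchanged along a loop in $B$. This happens for the involution of \cite[Theorem 4.1]{LZ}, which we write here in a fiber coordinate. As in \cite{LZ}, the obstruction to extending it is that it has only one fixed surface.

\begin{proof}[Proof of Theorem \ref{inv}]
Let $B$ have genus $g$, and let $\phi:B\to S^1\subset\C$ be a smooth map which is surjective on $\pi_1$. On $B\times\CP^1$, set
$$q(b,z)=\big(b,\phi(b)/z\big),\qquad \theta=d\arg z-\tfrac12\,d\arg\phi .$$
This connection is flat, so by Lemma \ref{form} the form $\Omega=\beta+dh\wedge\theta$ is symplectic for every positive area form $\beta$. The involution $q$ preserves it, since $q^*h=1-h$ and $q^*\theta=-\theta$. Moreover, $q$ covers the identity of $B$, preserves the oriented fibers, and sends $B\times\{0\}$ to $B\times\{\infty\}$. So it acts trivially on $H_1$ and $H_2$, and on all homology by Poincar\'e duality. Its fixed set $S=\{z^2=\phi(b)\}$ is a connected double cover of $B$, of genus $2g-1$.

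Make small equivariant symplectic blowups at $n$ points of $S$, using Darboux charts in which $q(w_1,w_2)=(w_1,-w_2)$, and call the result $M$. The induced involution, still denoted $q$, preserves each oriented exceptional sphere, so it remains homologically trivial. Its fixed set consists of $n$ isolated points and the proper transform of $S$, still denoted $S$. The restriction $H^1(M,\R)=H^1(B,\R)\to H^1(S,\R)$ is injective, since $S\to B$ has degree two.

Suppose that $q$ is part of a circle action, with generator $Y$, which preserves a symplectic form $\omega'$. The action commutes with $q$, so it preserves $S$, and it is trivial on $S$ by Lemma \ref{surface}. The closed form $\iota_Y\omega'$ therefore vanishes on $S$, so it equals $-dH$ for a non-constant function $H$. As $H$ is constant on $S$, one of its two extremal level sets misses $S$. This level set is fixed by the circle, hence by $q$, so it is finite. But each extremal level set of the moment map of a circle action on a closed connected symplectic manifold is connected, with the same fundamental group as the manifold \cite{Li}. Thus $M$ is simply connected, a contradiction.
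\end{proof}

\end{document}
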